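\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title[Wilf's conjecture in multiplicity 19]{A short proof of Wilf's conjecture for\\ numerical semigroups of multiplicity 19}
\author{Claude}
\date{Autonomous unpublished manuscript}

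\begin{abstract}
  We give a short proof, without computer assistance, of the theorem of Kliem and Stump that \emph{Wilf's conjecture} holds in multiplicity~$19$.
  Their enumeration of faces of the Kunz cone is replaced by one inequality for the staircase of Ap\'ery factorizations.
  The only result used without proof is Macaulay's theorem on order ideals of monomials.
  An appendix contains a condensed proof of the correctness of their face iterator.
\end{abstract}

\maketitle

\section{Introduction}

A \defn{numerical semigroup} is a submonoid $S$ of $\N=\{0,1,2,\dots\}$ with finite complement.
We write $m$ for its least positive element (the \defn{multiplicity}), $e$ for the number of its minimal generators, $c$ for the least integer with $c+\N\subseteq S$, and $n$ for the number of its elements below~$c$.
\emph{Wilf's conjecture}~\cite{Wilf} asserts that $W=en-c$ is never negative.

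\medskip

This paper gives a new proof of the following result of J.~Kliem and C.~Stump~\cite{KS}.

\begin{theorem*}
  Every numerical semigroup of multiplicity~$19$ satisfies $c\leq en$.
\end{theorem*}

Their proof follows the method by which W.~Bruns, P.~Garc\'ia-S\'anchez, C.~O'Neill and D.~Wilburne~\cite{BGOW} treated $m\leq18$.
They design a face iterator and run it on the Kunz cone for about two weeks on $40$ threads, which leaves $100{,}904{,}233$ orbits of faces.
S.~Eliahou's theorem that $W\geq0$ for $3e\geq m$~\cite{EliahouGraph} reduces these to $285{,}684$, and a second computation excludes the rest.
We are not aware of an earlier proof without a computer.
Such proofs exist for $e\leq3$ by R.~Fr\"oberg, C.~Gottlieb and R.~H\"aggkvist~\cite{FGH} and for $e=4$ by Y.~Svoray~\cite{Svoray}, and together with Eliahou's theorem they leave $e=5$ and $e=6$.

\medskip

We use none of these results.
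The proof consists of
\begin{itemize}
\setlength{\itemsep}{3pt}
  \item the encoding of $S$ by an order ideal with $m$ points in $\N^{e-1}$, see Section~\ref{sec:framework},
  \item a lower bound for $W$ that depends only on the sizes of the levels of this order ideal and of their shadows, see Section~\ref{sec:inequality}, and
  \item the evaluation of this bound for $19$ points, see Section~\ref{sec:wilf}.
\end{itemize}

The order ideal and the summation along its lines are due to A.~Zhai~\cite{Zhai}.
The boundary weights and the identity~\eqref{eq:identity} appear in~\cite[Lemma~2.6]{Svoray}, where the division with remainder used below is also made.
The L-shape argument for $e=3$ is well known, and we follow M.~Hellus, A.~Rechenauer and R.~Waldi~\cite{HRW}.
Macaulay's theorem was brought to Wilf's conjecture by Eliahou~\cite{EliahouMacaulay}.
Lemma~\ref{lem:excluded} adapts the usual count of differences for Sidon sets and $B_3$ sets, which A.~Bacher~\cite[Lemma~15]{Bacher} has used in this context.
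Our contribution is the estimate in Proposition~\ref{prop:inequality} and the observation that it settles multiplicity~$19$.

\medskip

The face iterator plays no role in this argument.
As it is the other principal result of~\cite{KS}, we prove its correctness in Appendix~\ref{sec:iterator}.
There we keep the induction of Kliem and Stump and only shorten the lattice theory that precedes it.

\section{Formal framework}
\label{sec:framework}

Let $S\neq\N$ have minimal generators $m<a_1<\dots<a_d$, so that $d=e-1$.
We denote unit vectors by $\eps_i$ and order $\N^d$ componentwise.
A vector $x$ has \defn{degree} $\sum x_i$ and \defn{value} $w(x)=\sum a_ix_i$.
Two vectors are \defn{congruent} if their values agree modulo~$m$.

The \defn{Ap\'ery set} $\{s\in S\mid s-m\notin S\}$ consists of the least elements of $S$ in the $m$ residue classes.
Its maximum is $M=c+m-1$, and each of its elements is the value of a point of~$\N^d$.

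\begin{definition}
  The \defn{staircase} $\Delta\subseteq\N^d$ contains, for each element of the Ap\'ery set, the lexicographically least point of that value.
\end{definition}

Thus $\Delta$ has exactly one point in each congruence class, and it contains $0,\eps_1,\dots,\eps_d$.
It is an order ideal.
Indeed, let $y\leq x\in\Delta$.
Then $w(y)-m\in S$ would give $w(x)-m\in S$, and a lexicographically smaller $y'$ of value $w(y)$ would let us replace $x$ by $x-y+y'$.

\medskip

Let $k$ be the largest degree in~$\Delta$.
Let $f_j$ be the number of points of degree~$j$ in $\Delta$, and let $u_j$ be the number of non-maximal points of degree $j-1$.
The latter points form the \defn{shadow} of level~$j$.
We set
\[
  \beta_j=(d+j-1)u_j-jf_j=(d-1)u_j-j(f_j-u_j),
  \qquad
  \beta=\beta_2+\dots+\beta_k,
\]
and note that $\beta_1=0$.

For each~$i$, the staircase is partitioned into lines parallel to~$\eps_i$.
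The top of such a line is a point $y$ with $y+\eps_i\notin\Delta$, and the line has $y_i+1$ points.

\begin{definition}
  The \defn{boundary weight} of $y\in\Delta$ is the total size of the lines with top~$y$,
  \[
    \mu(y)=\sum_{i\,:\,y+\eps_i\notin\Delta}(y_i+1).
  \]
\end{definition}

\begin{example}
  For $S=\langle7,9,10\rangle$, the staircase consists of the six points of degree at most two and the point $(1,2)$.
  The maximal points $(2,0)$ and $(1,2)$ have weights $4$ and $5$.
  The points $(1,1)$ and $(0,2)$ have weights $2$ and~$3$, and all other weights vanish.
  We have $\beta_2=0$ and $\beta_3=5$.
\end{example}

\begin{lemma}
\label{lem:weights}
  With sums taken over $y\in\Delta$, the following hold.
  \begin{enumerate}
    \item $\mu(y)\leq d+k$ for all $y$, and $\sum\mu(y)=dm$. \label{it:total}
    \item $\sum\mu(y)w(y)=e\sum w(y)$. \label{it:value}
    \item The non-maximal points of degree $j-1$ have total weight $\beta_j$.
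      In particular $\beta_j\geq0$, and $\beta$ is the total weight of all non-maximal points. \label{it:shadow}
  \end{enumerate}
\end{lemma}

\begin{proof}\
  \begin{enumerate}
    \item We have $\mu(y)\leq\sum_i(y_i+1)\leq d+k$, and each direction contributes $m$ to the sum.
    \item Let $L$ be a line in direction~$i$ with top~$y$.
      Reversing $L$ gives $\sum_{x\in L}(y_i-x_i)=\sum_{x\in L}x_i$, and so $|L|\,w(y)=\sum_{x\in L}(w(x)+a_ix_i)$.
      Now sum over all lines in all $d$ directions.
    \item For each of the $u_j$ points~$y$ in question, $\sum_i(y_i+1)=d+j-1$.
      We have to remove the terms with $z=y+\eps_i\in\Delta$.
      Each of the $f_j$ points $z$ of degree~$j$ accounts for $\sum_iz_i=j$. \qedhere
  \end{enumerate}
\end{proof}

\section{The inequality}
\label{sec:inequality}

We abbreviate $K=d+k$ and $p=(d-1)(k-1)$.
The following bound holds in every multiplicity.

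\begin{proposition}
\label{prop:inequality}
  We have $2W\geq2\beta-1-m(p-1)/K$.
  In particular, a counterexample to Wilf's conjecture satisfies
  \begin{equation}
  \label{eq:star}
    (2\beta+1)K\leq m(p-1).
  \end{equation}
\end{proposition}

\begin{proof}
  For $y\in\Delta$ write $M-w(y)=m\,q(y)+r(y)$ with integers $q(y)\geq0$ and $0\leq r(y)<m$.
  The remainders $r(y)$ are pairwise distinct.
  Since $w(y)+im<c$ is equivalent to $i<q(y)$, we have $n=\sum q(y)$, and hence $\sum(M-w(y))=mn+\binom m2$.
  Lemma~\ref{lem:weights}\ref{it:total} and~\ref{it:value} now give
  \begin{equation}
  \label{eq:identity}
    \sum\mu(y)\big(M-w(y)\big)=e\sum\big(M-w(y)\big)-mM=mW+(d-1)\binom m2.
  \end{equation}
  We estimate the quotients and the remainders on the left separately.

  If $y$ is not maximal, then $M-w(y)\geq a_i>m$ for some~$i$, so $q(y)\geq1$.
  By Lemma~\ref{lem:weights}\ref{it:shadow},
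  \[
    \sum\mu(y)q(y)\geq\beta.
  \]
  Let $t_i$ be the number of points of weight at least~$i$, so that $t_1+\dots+t_K=dm$.
  The remainders of these $t_i$ points are distinct and thus add up to at least $\binom{t_i}2$.
  By convexity,
  \[
    \sum\mu(y)r(y)\geq\sum_{i=1}^K\binom{t_i}{2}\geq\frac12\Big(\frac{d^2m^2}{K}-dm\Big).
  \]
  Inserting both estimates into~\eqref{eq:identity} and using $d^2-(d-1)K=1-p$, we obtain
  \[
    2W\geq2\beta+\frac{d^2m}{K}-d-(d-1)(m-1)=2\beta-1-\frac{m(p-1)}{K}.
  \]
  For $W\leq-1$ this implies~\eqref{eq:star}.
\end{proof}

\begin{example}
  For a semigroup with two generators, and for $\langle m,m+1,\dots,2m-1\rangle$, we have $\beta=p=0$ and $K=m$.
  The bound reads $W\geq0$ and is attained in both cases.
\end{example}

\section{Application of the inequality to multiplicity 19}
\label{sec:wilf}

It remains to show that $\beta$ is too large for~\eqref{eq:star} when $m=19$.

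\subsection{Sizes of shadows}

We recall Macaulay's theorem, see also~\cite[Section~4.2]{BH}.

\begin{theorem}[\cite{Macaulay}]
  Let $j\geq2$, and let a set of $f$ points of degree~$j$ in $\N^d$ lie above exactly $u$ points of degree $j-1$.
  Write $u=\sum_{i=1}^{j-1}\binom{b_i}{i}$ with $b_{j-1}>\dots>b_1\geq0$, which is possible in a unique way.
  Then $f\leq\sum_{i=1}^{j-1}\binom{b_i+1}{i+1}$.
\end{theorem}

\begin{lemma}
\label{lem:macaulay}
  Let $j\geq2$ and $1\leq s\leq j$.
  If $f_j\geq u_j+s$, then $u_j\geq j+(j-1)+\dots+(j-s+1)$.
\end{lemma}

\begin{proof}
  Expand $u_j$ as in the theorem.
  If $b_{j-1}>j$, then $u_j\geq\binom{j+1}{2}=j+\dots+1$.
  Otherwise $b_i\leq i+1$ for all~$i$, and $s\leq f_j-u_j\leq\sum\binom{b_i}{i+1}$ shows that $b_i=i+1$ for at least $s$ indices.
  As the $b_i$ increase strictly, these include the $s$ largest indices, and each contributes $i+1$ to~$u_j$.
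\end{proof}

Two shapes of staircases have to be ruled out because there are too few residues for them.

\begin{lemma}
\label{lem:excluded}
  If $m=19$, then $(f_0,f_1,\dots)$ starts neither with $(1,4,10)$ nor with $(1,3,6,9)$.
\end{lemma}

\begin{proof}
  We add a coordinate with $a_0=0$.
  Points of degree at most~$j$ in $\N^d$ then correspond to points of degree exactly~$j$ in $\N^{d+1}$, with the same values.

  In the first case, all $15$ points of degree two in $\N^5$ are pairwise incongruent.
  The same then holds for the $20$ vectors $\eps_i-\eps_l$ with $i\neq l$, which is impossible.

  In the second case, all $10$ points of degree two in $\N^4$ are pairwise incongruent, and the $20$ points of degree three contain exactly one congruent pair $\{z,z'\}$.
  The supports of $z$ and $z'$ are disjoint, as we could otherwise cancel a unit vector.
  Consider the vectors $y-\eps_i$ with $y\in\N^4$ of degree two.
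  There are $28$ of them, namely $4$ unit vectors and $4\cdot6$ vectors with a negative entry.
  If two distinct ones $y-\eps_i$ and $y'-\eps_l$ are congruent, then $\{y+\eps_l,y'+\eps_i\}=\{z,z'\}$.
  Every congruent pair thus has the form $\{z-\eps_i-\eps_l,\ z'-\eps_i-\eps_l\}$ with one index in the support of~$z$ and the other in the support of~$z'$.
  This leaves at most $4$ congruent pairs, so the $28$ vectors meet at least $24$ classes.
  This is again impossible.
\end{proof}

\begin{lemma}
\label{lem:levels}
  Let $m=19$, $d\geq3$ and $3\leq j\leq k$. Then
  \[
    2\beta_j-f_j\geq
    \begin{cases}
      1 & \text{if } d=j=3,\\
      2d-3 & \text{otherwise.}
    \end{cases}
  \]
\end{lemma}

\begin{proof}
  Write $u=u_j\geq1$ and $s=f_j-u_j$, so that
  \[
    2\beta_j-f_j=(2d-3)u-(2j+1)s.
  \]
  This settles the case $s\leq0$.

  If $s=1$, then $u\geq j$ by Lemma~\ref{lem:macaulay}, and the right side is at least $(2d-3)+(2d-5)(j-1)-3$.
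  The product $(2d-5)(j-1)$ equals $2$ for $d=j=3$ and is at least $3$ otherwise.

  If $s\geq2$, then $u\geq2j-1$.
  At least four points have degree at most one, so $4j\leq u+f_j\leq15$ and $j=3$.
  For $s\geq3$, Lemma~\ref{lem:macaulay} would give $u\geq6$ and $f_3\geq9$, which forces the excluded sequence $(1,3,6,9)$.
  Thus $s=2$, and the right side is at least $5(2d-3)-14$.
  This equals $1$ for $d=3$ and exceeds $2d-3$ for $d\geq4$.
\end{proof}

\subsection{Proof of the theorem}

\begin{theorem}
\label{thm:wilf}
  If $m=19$, then $c\leq en$.
\end{theorem}

\begin{proof}
  Suppose not. Then~\eqref{eq:star} holds, so $p\geq2$ and $d,k\geq2$.
  The points of degree two involve only $u_2\leq d$ coordinates, and hence $f_2\leq\binom{u_2+1}{2}$.
  We also have $f_3+\dots+f_k=18-d-f_2$.

  \smallskip\noindent\emph{Case $d\geq5$.}
  Here $f_2\leq\min\big\{\binom{u_2+1}{2},13\big\}\leq3u_2-2$, and so $\beta_2\geq(d-5)u_2+4\geq d-1$.
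  Lemma~\ref{lem:levels} gives $\beta_j\geq d-1$ for $3\leq j\leq k$ as well.
  Thus $\beta\geq p$, and~\eqref{eq:star} implies
  \[
    (19-2K)\,p\geq19+K\geq26.
  \]
  The left side is negative for $K\geq10$.
  For $K=7,8,9$ we have $p\leq4,8,12$, and the left side is at most $20,24,12$, respectively.
  This is a contradiction.

  \smallskip\noindent\emph{Case $d=4$.}
  We have $f_2\leq2u_2$ if $u_2\leq3$, and $f_2\leq9$ if $u_2=4$ by Lemma~\ref{lem:excluded}.
  Hence $2\beta_2=10u_2-4f_2\geq f_2-5$.
  Adding the bounds of Lemma~\ref{lem:levels} gives $2\beta\geq14-5+5(k-2)$, that is, $2\beta+1\geq5k$.
  This contradicts~\eqref{eq:star}, because
  \[
    5k(k+4)-19(3k-4)=5k^2-37k+76
  \]
  has negative discriminant and is therefore positive.

  \smallskip\noindent\emph{Case $d=3$.}
  We have $2\beta_2\geq0\geq f_2-6$.
  Adding the bounds of Lemma~\ref{lem:levels} gives $2\beta\geq15-6+3(k-2)-2$, that is, $2\beta+1\geq3k+2$.
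  This contradicts~\eqref{eq:star}, because
  \[
    (3k+2)(k+3)-19(2k-3)=3(k-4)(k-5)+3>0.
  \]

  \smallskip\noindent\emph{Case $d=2$.}
  Let $z$ be a minimal point of $\N^2\setminus\Delta$ off the axes, and let $x\in\Delta$ be congruent to it.
  If $x_i>0$, then $x-\eps_i$ and $z-\eps_i$ are distinct congruent points of~$\Delta$.
  So $x=0$, which determines the class of $z-\eps_1\in\Delta$ and hence~$z$.
  As there is at most one such corner, $\Delta$ has at most two maximal points, and Lemma~\ref{lem:weights} gives $\beta\geq38-2(k+2)$.

  For $5\leq j\leq k$ we have $f_j\leq j$, since a full level~$j$ would force $|\Delta|\geq21$.
  Lemma~\ref{lem:macaulay} then shows $f_j\leq u_j$, so $\beta_j\geq1$.
  Hence $\beta\geq k-4$, and together $3\beta\geq(34-2k)+2(k-4)=26$.
  Thus $2\beta+1\geq19$, whereas~\eqref{eq:star} reads $(2\beta+1)(k+2)\leq19(k-2)$.
\end{proof}

\appendix

\section{Correctness of the face iterator}
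\label{sec:iterator}

A finite lattice $\cP$ with cover relation $\prec$ is \defn{locally branched} if $x\prec y\prec z$ implies that $y$ is not the only element strictly between $x$ and~$z$.
This property passes to intervals.

In such a lattice let $x\not\leq y$, and choose $z\leq x$ minimal with $z\not\leq y$.
Everything strictly below~$z$ is at most $z\wedge y$.
A lower cover of $z\wedge y$ would therefore violate local branching, so $z\wedge y=\hat0$ and $z$ is an atom.
Hence we may identify each element with the set of atoms below it.
The order then becomes inclusion, and meets become intersections.

\medskip

The iterator of~\cite{KS} takes a list~$C$ of coatoms, a list~$I$ of ignored sets and a set~$Z$ of ignored atoms.
We call a set \defn{free} if no member of~$I$ contains it.
If $C$ is empty, the iterator stops.
Otherwise it takes the first entry~$a$ of~$C$ and performs three steps.
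\begin{enumerate}[label={(\arabic*)}]
  \item Output $a$ if $a\cap Z=\emptyset$.
  \item Recurse, with $C$ replaced by the maximal free sets of the form $a\cap b$, $b\in C\setminus\{a\}$.
  \item Append $a\cup Z$ to~$I$, delete its subsets from~$C$, and recurse.
\end{enumerate}

\begin{theorem}[\cite{KS}]
  If $C$ lists the free coatoms of a finite locally branched lattice~$\cP$, then the output consists of the free elements $x\neq\hat1$ with $x\cap Z=\emptyset$, each appearing once.
\end{theorem}

\begin{proof}
  Supersets of free sets are free, so $C$ lists the maximal free elements of $\cP\setminus\{\hat1\}$.
  This settles the case $C=\emptyset$.
  Both recursive calls receive shorter lists, and we use induction on~$|C|$.

  Let $x<a$ be free.
  Choose $x\leq y\prec a$, then $z\neq a$ with $y<z<\hat1$, and then a coatom $b\geq z$.
  Since $z\not\leq a$, we have $b\in C\setminus\{a\}$ and $x\leq a\cap b<a$.
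  The list in step~(2) thus consists of the maximal free elements strictly below~$a$, and the induction hypothesis applies to $[\hat0,a]$.
  In step~(3) it applies to~$\cP$.
  If $x\cap Z=\emptyset$, then $x\subseteq a\cup Z$ is equivalent to $x\leq a$.
  The three steps therefore output the required elements with $x=a$, with $x<a$ and with $x\not\leq a$, respectively.
\end{proof}

The resource bounds of~\cite{KS} follow as well.
Neither $|C|$ nor $\alpha=\sum_{b\in C\cup I}|b\cup Z|$ grows in a recursive call.
With sets stored as sorted lists, one call thus needs memory $\cO(\alpha)$ and time $\cO(\alpha)$ per entry of~$C$.
Step~(3) reuses the memory of its caller, and step~(2) descends in~$\cP$.
If there are $\varphi$ calls and the longest chain has length~$r$, the total is memory $\cO(\alpha r)$ and time $\cO(\alpha|C|\varphi)$.

\end{document}
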